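# Exact limits on slow secondary relaxation in mode-coupling theory: The Cole-Cole peak and the $\beta$ relaxation of benzophenone

Claude

*Autonomous unpublished manuscript*

Dielectric data on benzophenone have been taken to show that the Cole-Cole peak of mode-coupling theory is not the Johari-Goldstein $\beta$ relaxation. That argument used asymptotic formulas at the critical temperature and left open what the full theory can do in the glass. We derive exact inequalities for the full equations. For any number of modes, relaxation slower than a time $t$ is frozen by a relative increase of the couplings of order $1/\ln^2 t$. A sum rule then limits the temperature range over which a slow peak of any shape can exist. For overdamped dynamics we obtain two further results. In the schematic model used for benzophenone, the $\beta$ process can only speed up as the couplings grow. In every quadratic model whose nonergodicity parameters all exceed $1/\sqrt3$, no loss peak exists below an explicit frequency.

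Many glass formers show a loss peak between the structural $\alpha$ relaxation and the microscopic excitations. This Johari-Goldstein (JG) $\beta$ relaxation [1] survives far below the glass temperature $T_g$, where it slows down according to an Arrhenius law. Its shape is usually fitted by the Cole-Cole (CC) function. Whether it is contained in the mode-coupling theory (MCT) of the glass transition [2] is a long-standing question.

MCT does produce a CC peak. At the critical temperature $T_c$, the susceptibility of a strongly coupled probe follows the CC law with the critical exponent $a<0.396$ [3]. Götze and Sperl used this peak to explain optical Kerr effect data on benzophenone (BZP) [4,5]. Pardo, Lunkenheimer, and Loidl then found a JG peak in the dielectric spectra of BZP [6,7]. It shifts by decades with temperature, and its exponent varies between 0.15 and 0.55. Since the CC peak of Ref. [5] has a fixed frequency and exponent, they concluded that the two features differ, unless further theoretical work supplied the missing temperature dependence.

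This reservation is a serious one, because the JG peak is observed well below $T_c$, where an expansion at $T_c$ need not apply. Moreover, slow secondary peaks do occur in mode-coupling equations near glass-glass and higher-order singularities [8]. Wings and secondary processes have also been modeled with probe correlators and with time-dependent hopping rates or couplings [9–11]. These studies treat particular models. The general rigorous results concern existence, long-time limits, and exponential decay at an unspecified rate away from singularities [12–14]. Here we bound the slow relaxation itself, without asymptotic expansions and for arbitrary line shapes.

We consider the equations from which the CC law was derived [5],

$$\Omega_q^{-2}\ddot\phi_q+\tau_q\dot\phi_q+\phi_q+\int_0^t m_q(t-t')\dot\phi_q(t')\,dt'=0,\qquad m_q=F_q(\phi_1,\dots,\phi_N). \tag{1}$$

Here $\tau_q>0$, $\phi_q(0)=1$, and, if inertia is present, $\dot\phi_q(0)=0$. The $F_q$ are polynomials with nonnegative coefficients (the couplings) and no constant term. They are quadratic in the microscopic theory. The dielectric probe is one of the $N$ modes. "Overdamped" means $\Omega_q^{-2}=0$. Inequalities between vectors hold componentwise.

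We use two published facts.

(i) The $\phi_q$ are correlation functions, so $|\phi_q|\le1$ and their spectra are nonnegative. Their long-time limit $f=f[F]$ exists and is the largest solution in $[0,1)^N$ of $f_q/(1-f_q)=F_q(f)$ [2,12,14].

(ii) In the overdamped case, start from $\phi_q^{(0)}=e^{-t/\tau_q}$ and let $\phi^{(n+1)}$ solve Eq. (1) with the kernel $F(\phi^{(n)})$. The iterates converge to the unique solution, uniformly on bounded time intervals. The iterates and the solution are completely monotone, i.e., positive superpositions of decaying exponentials [12,13].

For real $z>0$ define the time average $\langle g\rangle=z\int_0^\infty e^{-zt}g(t)\,dt$, and put

$$S_q(z)=\langle\phi_q\rangle,\qquad \sigma_q^2(z)=\langle\phi_q^2\rangle-S_q^2,\qquad R_q(z)=z\tau_q+z^2/\Omega_q^2 .$$

The Laplace transform of Eq. (1) reads

$$\frac{S_q}{1-S_q}=R_q+\langle F_q(\phi)\rangle. \tag{2}$$

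The relaxation strength slower than $1/z$ follows from the normalized loss $\chi_q''$ as

$$W_q(z)=S_q(z)-f_q=\frac2\pi\int_0^\infty\frac{z^2}{z^2+\omega^2}\,\chi_q''(\omega)\,\frac{d\omega}{\omega}. \tag{3}$$

Thus $S_q\ge f_q$, and $S_q$ increases with $z$. A CC peak with strength $\Delta$, time $\tau_\beta$, and exponent $a_\beta$ contributes $\Delta\,x/(1+x)$ to $W_q$, where $x=(z\tau_\beta)^{a_\beta}$. Its presence therefore implies $W_q(1/\tau_\beta)\ge\Delta/2$, whatever its width.

Our main result is a finite-time counterpart of the maximum property (i).

**Theorem 1.** *The solution of Eq. (1) obeys the freezing inequality*

$$S_q(z)\le f_q[(1+\eta)F]\quad\text{for all }q, \tag{4}$$

*with either of the following values of $\eta$.*

*(a) If $F$ has degree at most two, one may take*

$$1+\eta=\frac{1+s^2}{1-\rho},\qquad s=\max_k\frac{\sigma_k}{S_k},\qquad \rho=\max_k R_k\frac{1-S_k}{S_k}, \tag{5}$$

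*evaluated at any $z'\ge z$ for which $\rho<1$.*

*(b) Let $F$ have any degree, let all $f_q>0$, and let $B_k=\int_0^\infty|\dot\phi_k|\,dt$ be finite. Choose $w_k\ge0$ such that $\frac12\partial_k\partial_lF_q(1,\dots,1)\le F_q(f)\,w_kw_l$ for all $q,k,l$, and put $\Lambda=\sum_kw_kB_k$. Then for any $z_1>z$ one may take*

$$\eta=\frac{2\pi\Lambda^2}{\ln^2(z_1/z)}+\max_qR_q(z_1)\frac{1-f_q}{f_q}. \tag{6}$$

*Proof.* Suppose that $x\in[0,1)^N$ satisfies

$$x_q/(1-x_q)\le uF_q(x)\quad\text{for all }q. \tag{7}$$

The map $x_q\mapsto uF_q(x)/[1+uF_q(x)]$ preserves order. Its iterates therefore increase from $x$ to a fixed point, and (i) gives $x\le f[uF]$. The same argument shows that $f[F]$ increases with $F$. Since $S(z)\le S(z')$ for $z'\ge z$, it suffices to establish Eq. (7) with $u=1+\eta$ and $x=S(z')$ for one such $z'$.

For (a), the Cauchy-Schwarz inequality gives

$$\langle\phi_k\phi_l\rangle\le S_kS_l+\sigma_k\sigma_l\le(1+s^2)S_kS_l .$$

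Inserting this in Eq. (2), we obtain $(1-\rho)S_q/(1-S_q)\le(1+s^2)F_q(S)$, which is Eq. (7).

For (b), expand $F_q(\phi(t))$ about $S$. The linear term averages to zero. On $[-1,1]^N$ the second derivatives are bounded in modulus by their values at $(1,\dots,1)$. Hence

$$\langle F_q(\phi)\rangle\le F_q(S)+F_q(f)\Big(\sum_kw_k\sigma_k\Big)^2. \tag{8}$$

Now write $\phi_k(t)=1+\int_0^\infty\Theta(t-t')\dot\phi_k(t')\,dt'$, with $\Theta$ the step function. Under our average, $\Theta(t-t')$ has variance $e^{-zt'}(1-e^{-zt'})\le zt'e^{-zt'}$. Minkowski's inequality then yields

$$\sigma_k(z)\le\int_0^\infty\sqrt{zt'}\,e^{-zt'/2}\,|\dot\phi_k(t')|\,dt',\qquad\text{so that}\qquad\int_0^\infty\sigma_k(z)\frac{dz}{z}\le\sqrt{2\pi}\,B_k .$$

Consequently there is a $z'\in[z,z_1]$ at which $\sum_kw_k\sigma_k\le\sqrt{2\pi}\,\Lambda/\ln(z_1/z)$. At this point $R_q(z')\le R_q(z_1)$ and $F_q(S)\ge F_q(f)=f_q/(1-f_q)$. Equations (2) and (8) now give Eq. (7). ∎

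Version (a) involves neither the couplings nor the number of modes. Suppose that the correlators are nonnegative and that, after a microscopic time $t_1$, each $\phi_k$ stays within an interval of length $bf_k$. Then $\phi_k(\max(t,t_1))$ has standard deviation at most $bf_k/2$. The times $t<t_1$ carry weight at most $zt_1$. Therefore

$$s\le \frac b2+\frac{\sqrt{zt_1}}{\min_kf_k}. \tag{9}$$

A slow process of relative amplitude $b$ is thus frozen by a relative increase of the couplings of about $b^2/4$. This extends the square-root relation between amplitude and separation parameter, known from the $\beta$-scaling law near $T_c$ [2], to an inequality for arbitrary glass states.

For overdamped dynamics, version (b) needs only static input and the $\tau_q$, because $B_k=1-f_k$. Put $\tau_*=\max_q\tau_q(1-f_q)/f_q$ and $L=\ln(1/z\tau_*)>0$. The choice $z_1=1/(L^2\tau_*)$ gives

$$\eta=\frac{2\pi\Lambda^2}{(L-2\ln L)^2}+\frac1{L^2}. \tag{10}$$

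For degree at most two, $w_k=1/f_k$ is always admissible, so $\Lambda\le\sum_k(1-f_k)/f_k$. This bound decreases as the couplings grow. If the quadratic couplings divided by $F_q(f)$ are $O(N^{-2})$, as for a discretized bounded vertex, one can instead take $w_k=O(1/N)$. Then $\Lambda$ stays bounded as the grid is refined.

The logarithm in Eq. (10) is to be expected. At an $A_\ell$ singularity the known asymptotic decay is $(\ln t)^{-2/(\ell-2)}$ [15], while $f$ changes as $\eta^{1/\ell}$. These expansions require $\eta\gtrsim L^{-2\ell/(\ell-2)}$, and the exponent tends to 2 for large $\ell$.

We now follow the system on cooling. Let $\theta$ measure the growth of the couplings, in the sense that $F^{\theta'}\ge e^{\theta'-\theta}F^\theta$ on $[0,1]^N$ for $\theta'>\theta$. For couplings proportional to $1/T$ one has $\theta=-\ln T$. Beyond the range of interest we continue the path by scaling $F$. Let $z$ depend on $\theta$, and let $\eta$ be an upper bound for Eq. (5) or (6) on $[\theta_1,\theta_2]$. Theorem 1 gives

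$$W_q\le f_q(\theta+\eta)-f_q(\theta).$$

The integral of the right-hand side equals $\int_{\theta_2}^{\theta_2+\eta}f_q\,d\theta-\int_{\theta_1}^{\theta_1+\eta}f_q\,d\theta$. Since $f_q$ is nondecreasing and below one, we arrive at the sum rule

$$\int_{\theta_1}^{\theta_2}W_q\,d\theta\le\eta\,[1-f_q(\theta_1)]. \tag{11}$$

For a CC peak with arbitrary $\tau_\beta(\theta)$ and $a_\beta(\theta)$, choose $z=1/\tau_\beta(\theta)$. Its mean strength $\bar\Delta$ over the interval must then satisfy

$$\bar\Delta\,(\theta_2-\theta_1)\le2\eta\,[1-f_q(\theta_1)]. \tag{12}$$

Equations (10) and (12) show that a slow peak in MCT is always close to arrest. At bounded $\Lambda$, the product of its strength and the range over which it exists vanishes at least as $1/\ln^2(\tau_\beta/\tau_*)$. This includes the peaks generated by glass-glass transitions and by singularities of any order.

The $\alpha$ process below $T_c$ is often restored by a hopping rate $\delta_q\ge0$, which replaces $\dot\phi_q$ by $\dot\phi_q+\delta_q\phi_q$ in the overdamped equation [16]. For nonnegative, nonincreasing solutions, freezing persists up to times set by $1/\delta_q$. To see this, note that the Laplace transform becomes

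$$S_q=(R_q+\langle m_q\rangle)(1-S_q-\delta_qS_q/z).$$

Thus Eq. (2) holds with "$\le$", and the proof of (a) still gives $S(z)\le x=f[(1+\eta)F]$, with $f$ taken from the ideal theory. Now consider a colder state, marked by tildes, with $\tilde F\ge(1+\eta')(1+\eta)F$ and $\eta'>0$. Because $\tilde\phi_q$ and $\tilde m_q$ are nonincreasing, its equation of motion implies

$$\tilde\phi_q(t)\ge\tilde m_q(t)\,[1-\tilde\phi_q(t)]-E_q(t),\qquad E_q(t)=\tilde\delta_q\,[\tilde\tau_q+t\,\tilde F_q(1,\dots,1)].$$

At the first time at which some $\tilde\phi_q$ reaches $x_q$, this gives $x_q\ge(1+\eta')x_q-E_q$. Hence all $\tilde\phi_q(t)$ stay above $S_q(z)$ as long as $E_k(t)<\eta'x_k$ for all $k$.

The sum rule says little if the couplings grow only very slowly. Two further results, both for overdamped dynamics, need no minimal growth rate. For them we use the standard transformation [2,12]

$$\phi_q=f_q+y_q\psi_q,\qquad y_q=1-f_q,\qquad r_q=y_q/f_q .$$

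By Eq. (2), $\psi$ solves the overdamped Eq. (1) with times $y_q\tau_q$ and polynomials

$$\hat F_q(\psi)=y_q\,[F_q(f+y\psi)-F_q(f)]. \tag{13}$$

These again have nonnegative coefficients, so (ii) applies. The quantity $\Psi_q(z)=\langle\psi_q\rangle=W_q/y_q$ is the fraction of the unfrozen susceptibility that is slower than $1/z$.

The model fitted to BZP in Refs. [4,5] has a collective correlator $\phi$ and a probe $\phi_A$ [17], with

$$m=v_1\phi+v_2\phi^2,\qquad m_A=v_A\phi\,\phi_A. \tag{14}$$

Its discontinuous transitions lie at $v_2>1$.

**Theorem 2.** *Take an overdamped glass state of model (14) with $v_2\ge1$ and $v_Af>1$. If $v_1$, $v_2$, $v_A$ are increased by arbitrary nonnegative amounts and $\tau$, $\tau_A$ are not increased, then neither $\Psi_A(z)$ nor $W_A(z)$ increases, for any $z>0$.*

*Proof.* We first need a comparison principle. Write $g\preceq h$ if $\langle g\rangle\le\langle h\rangle$ for all $z>0$. If $k(t)=\int e^{-\Gamma t}d\mu(\Gamma)$ is completely monotone, then

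$$\langle gk\rangle_z=\int\frac{z}{z+\Gamma}\,\langle g\rangle_{z+\Gamma}\,d\mu(\Gamma),$$

so $g\preceq h$ implies $gk\preceq hk$. Replacing one factor at a time, we see that polynomials with nonnegative coefficients preserve $\preceq$ among completely monotone functions. Suppose now that a completely monotone trial solution satisfies Eq. (2) with "$\ge$". By induction it bounds every iterate in (ii), and hence the true solution, in the order $\preceq$. We show that the old pair $(\psi,\psi_A)$ is such a trial solution for the new parameters.

For the collective mode, $1/y=v_1+v_2f$. Define

$$\kappa=1-v_2y^2=y\sqrt{(v_1+v_2)^2-4v_2}.$$

Equation (13) becomes

$$\hat F(\psi)=c_1(\psi-\psi^2)+c_2\psi^2,\qquad c_1=1-f\kappa,\qquad c_2=y+v_2y^2 .$$

Move along the straight segment from the old to the new couplings. Since $v_1+v_2>2$, we have $\kappa>0$ except possibly at the starting point. Differentiation gives $\kappa\,df=y^2(dv_1+f\,dv_2)\ge0$, and then

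$$dc_1=-y^2dv_1-2v_2fy\,df\le0,$$

$$dc_2=y^2dv_2-(1+2v_2y)\,df\le\frac{y^3}{\kappa}\,[1-v_2(1+f)]\,dv_2\le0 .$$

So neither $\hat F$ on $[0,1]$ nor $y\tau$ increases. This is the required inequality for $\psi$.

For the probe, $y_A=1/(v_Af)<1$. With $r=y/f$, Eq. (13) gives

$$\hat F_A=y_A\psi_A+r\,[(1-y_A)\psi+y_A\psi\psi_A].$$

Both $r$ and $y_A$ are nonincreasing along the segment, and lowering $r$ lowers $\hat F_A$. It remains to check the effect of lowering $y_A$. Equation (2) reads

$$\frac{\Psi_A}{1-\Psi_A}=zy_A\tau_A+r\Psi+y_AD,\qquad D=\Psi_A+r\langle\psi\psi_A\rangle-r\Psi, \tag{15}$$

so it suffices to prove $D\ge0$. Since $\psi$ and $\psi_A$ both decrease in time, Chebyshev's inequality gives $\langle\psi\psi_A\rangle\ge\Psi\Psi_A$. Therefore $D\ge D_0=\Psi_A-r\Psi(1-\Psi_A)$. Equation (15) then implies $D_0/(1-\Psi_A)\ge y_AD_0$. As $1/(1-\Psi_A)>y_A$, we conclude that $D_0\ge0$.

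The comparison principle now proves the claim for $\Psi_A$, and with it the claim for $W_A=y_A\Psi_A$. ∎

For a pure CC peak, $\Psi_A=1/2$ at the peak frequency. Growing couplings can therefore move this peak only upward in frequency. If $\tau$ and $\tau_A$ grow by at most a factor $K$, rescaling time shows that the new $\Psi_A(z)$ is at most the old $\Psi_A(Kz)$. Any slowing down must thus be put into the microscopic times by hand.

Deep in the glass, no assumption about the cooling path is needed at all.

**Theorem 3.** *Consider any overdamped model of degree at most two, with $\tau_q\le\tau$ and $f_q\ge f_*>1/\sqrt3$ for all $q$. Then all decay rates in $\phi_q(t)-f_q$ are at least*

$$\gamma_0=\frac{(3f_*^2-1)^2}{16f_*(1-f_*)\,\tau}. \tag{16}$$

*In particular, no $\chi_q''(\omega)$ has a maximum at $0<\omega<\gamma_0$.*

*Proof.* Put $y_*=1-f_*$, $r_*=y_*/f_*$, and $c=y_*(2+r_*/2)$. Then $1-c=(3f_*^2-1)/(2f_*)>0$ and $\gamma_0=(1-c)^2/(4r_*\tau)$. We show that all iterates (ii) of the transformed equations satisfy

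$$r_q\int_0^\infty e^{\gamma_0t}\psi_q^{(n)}dt\le X=\frac{2r_*y_*\tau}{1-c}. \tag{17}$$

The induction starts from $\psi^{(-1)}=0$, which generates $\psi^{(0)}$.

Assume Eq. (17) at step $n$, and drop the superscript. All rates then exceed $\gamma_0$. For two such rates,

$$\frac1{\Gamma+\Gamma'-\gamma_0}\le\frac14\left[\frac1{\Gamma-\gamma_0}+\frac1{\Gamma'-\gamma_0}\right].$$

Since $\psi_k(0)=1$, it follows that $r_kr_l\int e^{\gamma_0t}\psi_k\psi_l\,dt\le r_*X/2$.

By Eq. (13), $\hat F_q$ is a positive combination of terms $r_k\psi_k$ and $r_k\psi_k+r_l\psi_l+r_kr_l\psi_k\psi_l$. Their total weight is $y_qF_q(f)=f_q$. Hence the function $K_q(z)=y_q\tau_q+\int_0^\infty e^{-zt}\hat F_q(\psi)\,dt$ obeys

$$K_q(-\gamma_0)\le y_q\tau+f_q\,(2+r_*/2)\,X .$$

This has two consequences:

$$r_qK_q(-\gamma_0)\le r_*y_*\tau+cX=\frac{1+c}{2}X,\qquad \gamma_0K_q(-\gamma_0)\le\gamma_0r_*\tau\,\frac{1+c}{1-c}\le\frac{1-c}{2}.$$

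The next iterate has the Laplace transform $K_q/(1+zK_q)$. Its denominator is at least $(1+c)/2$ for $-\gamma_0\le z\le0$. The transform therefore continues analytically along this interval, and the completely monotone iterate has no rate below $\gamma_0$. Letting $z\to-\gamma_0$ gives Eq. (17) at step $n+1$.

Fatou's lemma carries Eq. (17) over to the solution, which proves the bound on the rates. Finally, each Debye loss $\omega\Gamma/(\omega^2+\Gamma^2)$ increases for $\omega<\Gamma$. ∎

The threshold $1/\sqrt3\approx0.577$ cannot be lowered to $1/2$, because the critical model $F=4\phi^2$ has $f=1/2$ and decays algebraically [2].

We now compare these results with BZP. The JG data lie at $T\le230$ K, below the reported values $T_c=235$–$250$ K [7]. The Arrhenius fit of Ref. [6], with prefactor $8.8\times10^{-15}$ s and energy 0.36 eV, gives $\tau_\beta\approx3\ \mu$s at $T_g=212$ K and $31\ \mu$s at 190 K. The relaxation strength depends only weakly on temperature [7].

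Theorem 2 requires $W_A(z)$ not to increase on cooling. Above 220 K the fits have $a_\beta\ge0.4$ and $\tau_\beta<3\ \mu$s. At $z=1\ \mathrm{s}^{-1}$, the CC factor $x/(1+x)$ is then below 0.007. At the low-temperature end, where $a_\beta=0.15$ and $\tau_\beta>3\ \mu$s, it exceeds 0.12. This growth, by well over a factor of ten, is not compensated by the weak variation of the strength. The overdamped model (14) thus fails along every path allowed in Theorem 2.

Theorem 3 makes no reference to the peak amplitude. For $f_*=0.6$ and $\tau=10$ ps it forbids any loss maximum below $1.6\times10^8\ \mathrm{s}^{-1}$. The JG peak at 190 K lies 5000 times lower. Accommodating it would require a "microscopic" time above 50 ns.

For general quadratic models, including inertia, Eq. (12) needs input that dielectric spectra do not provide. As an illustration, assume in Eq. (9) that $b\le0.1$, $t_1=10$ ps, and $f_k\ge0.1$, with $\tau_q$ and $1/\Omega_q$ at most 10 ps. Then $\eta<0.005$ below $T_g$, for any number of modes. If the JG peak carries a fraction $h=\bar\Delta/[1-f_q(\theta_1)]$ of the unfrozen susceptibility, it can exist only over a range $\theta_2-\theta_1<0.01/h$. This is 3% for $h=1/3$. Couplings proportional to $1/T$ already grow by 11% between 212 K and 190 K.

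In conclusion, the distinction drawn in Ref. [6] between the mode-coupling CC peak and the JG relaxation does not depend on the asymptotic treatment at $T_c$. In the full equations, a slow relaxation is frozen by a small increase of the couplings, whereas the JG process stays active over a wide temperature range. Our results do not forbid a fit of a single spectrum. They do identify the cost of fitting a whole series. By Eqs. (6) and (12), the couplings must fail to grow appreciably on cooling, or $\Lambda$ must be comparable to $\ln(\tau_\beta/\tau_*)$, or the peak must be a minor part of the unfrozen susceptibility. Theorems 2 and 3 close these routes for the models they cover. We have not treated matrix-valued versions of MCT or explicitly time-dependent hopping rates and couplings [10,11], which introduce a slow time scale from outside.

[1] G. P. Johari and M. Goldstein, J. Chem. Phys. **53**, 2372 (1970).

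[2] W. Götze, *Complex Dynamics of Glass-Forming Liquids* (Oxford University Press, 2009).

[3] W. Götze and L. Sjögren, J. Phys.: Condens. Matter **1**, 4183 (1989).

[4] W. Götze and M. Sperl, Phys. Rev. Lett. **92**, 105701 (2004).

[5] M. Sperl, Phys. Rev. E **74**, 011503 (2006).

[6] L. C. Pardo, P. Lunkenheimer, and A. Loidl, arXiv:0707.2800 (2007).

[7] P. Lunkenheimer, L. C. Pardo, M. Köhler, and A. Loidl, arXiv:0712.0589 (2007).

[8] A. Crisanti, L. Leuzzi, and M. Paoluzzi, arXiv:1107.1897 (2011); A. Crisanti and L. Leuzzi, arXiv:1405.6832 (2014).

[9] H. Z. Cummins, J. Phys.: Condens. Matter **17**, 1457 (2005).

[10] M. J. Greenall and M. E. Cates, Phys. Rev. E **75**, 051503 (2007).

[11] M. Domschke, M. Marsilius, T. Blochowicz, and Th. Voigtmann, Phys. Rev. E **84**, 031506 (2011).

[12] W. Götze and L. Sjögren, J. Math. Anal. Appl. **195**, 230 (1995).

[13] T. Franosch and Th. Voigtmann, J. Stat. Phys. **109**, 237 (2002).

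[14] R. Haussmann, Z. Phys. B **79**, 143 (1990); T. Franosch, arXiv:1407.8379 (2014).

[15] W. Götze and M. Sperl, arXiv:cond-mat/0403278 (2004).

[16] W. Götze and Th. Voigtmann, Phys. Rev. E **61**, 4133 (2000).

[17] L. Sjögren, Phys. Rev. A **33**, 1254 (1986).
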